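\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper, hmargin=35mm, vmargin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\newcommand{\p}{\partial}
\numberwithin{equation}{section}

\title[DEC fill-ins by linear interpolation]{DEC fill-ins by linear interpolation of Bartnik data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ellithy, Kakkat and McCormick recently found a pointwise condition under which spacetime Bartnik data bound an initial data set that satisfies the dominant energy condition (DEC) and has a totally geodesic horizon. We give a short proof of their theorem. The fill-in is one explicit formula: a long cylinder with a Gaussian conformal factor, along which the scale-invariant mean curvature and the trace of $K$ decrease linearly to zero. No Schwarzschild model or cut-off function is used.

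The same computation shows that, in every dimension, such data also have a DEC fill-in without horizon on any compact connected manifold with the given boundary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The fill-in problem for scalar curvature asks which metrics $\gamma$ and mean curvatures $H$ on a closed manifold $\Sigma$ occur on the boundary of a compact manifold of non-negative scalar curvature. By the work of Shi and Tam \cite{ShiTam}, the positive mass theorem obstructs fill-ins when $H$ is large. If additional minimal boundary components are allowed, then fill-ins were constructed by Jauregui \cite{Jauregui} for $R_\gamma>0$ and small $H$, and by McCormick and Miao \cite{MM} under an explicit pointwise inequality; see also \cite{SWWZ}.

The spacetime version of the problem concerns \textit{initial data sets} $(\Omega,g,K)$, made up of a Riemannian $n$-manifold and a symmetric $2$-tensor. Their energy and momentum densities are
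\[
 2\mu=R_g-|K|_g^2+(\tr_gK)^2,\qquad J=\dive_gK-d(\tr_gK),
\]
and the \textit{dominant energy condition} (DEC) is the inequality $\mu\geq|J|_g$. The boundary data now include the tangential trace $P$ and the mixed part $\omega$ of $K$. Obstructions to DEC fill-ins can be found in \cite{Tsang,Raulot,Chow}, among other places. The general existence theorem is due to Ellithy, Kakkat and McCormick \cite[Theorems 1 and 3.5]{EKM}, and our purpose is to give a simpler proof of it. For Bartnik data $\mathcal D=(\Sigma,\gamma,H,P,\omega)$ with $H>0$, put
\begin{equation}\label{eq-SD}
\begin{gathered}
 S=R_\gamma-2H\Delta_\gamma H^{-1}-2|\omega|_\gamma^2,\qquad
 D=\dive_\gamma\omega-2\langle d\log H,\omega\rangle_\gamma,\\
 \Psi=S-2\Big[D^2+\big(H|\omega|_\gamma+|dP|_\gamma\big)^2\Big]^{\frac12}.
\end{gathered}
\end{equation}
In \cite{EKM}, $\omega$ and $\Psi$ are written $\omega^\perp$ and $\widetilde\Psi$. The terminology below is recalled in Section \ref{sec-defns}.

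\begin{introthm}[\cite{EKM}; Theorem \ref{thm-main}]\label{intro-main}
Suppose that $H>0$ and
\begin{equation}\label{eq-hyp}
 \frac{n-2}{n-1}H^2<\Psi\qquad\text{on }\Sigma.
\end{equation}
Then $\mathcal D$ has a DEC fill-in with horizon. The horizon is totally geodesic, and is both a MOTS and a MITS.
\end{introthm}

We show that, for every large $L$, such a fill-in is given on $[0,L]\times\Sigma$ by
\begin{equation}\label{eq-explicit}
\begin{gathered}
 g=r^2\big(H^{-2}dt^2+\gamma\big),\qquad r=\exp\Big(\frac{t^2-L^2}{2(n-1)L}\Big),\\
 K=\frac rH\,(dt\otimes\omega+\omega\otimes dt)+\frac tL\,\frac{P}{n-1}\,g.
\end{gathered}
\end{equation}

The proof in \cite{EKM} builds on \cite{MM,MW}. It warps the collar by the Schwarzschild radial function, defined by an ODE, and adjusts the lapse to the mass parameter. The constraints are computed from the Christoffel symbols. The trace of $K$ is then cut off at the scale of the horizon, and the error from the cut-off is estimated as the mass tends to zero.

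Two observations let us dispense with these steps. First, in a logarithmic radial coordinate the collar is conformal to a translation-invariant cylinder, so its constraints can be read off from the conformal transformation laws. Second, one function $\tau(t)$ can switch off the mean curvature and the trace together. Condition \eqref{eq-hyp} gives the strict DEC for every constant $\tau\in[0,1]$, and all remaining terms are bounded multiples of $\tau'$. Any slowly varying $\tau$ therefore works, and \eqref{eq-explicit} is the choice $\tau=t/L$.

Several ingredients come from earlier work. The lapse $H^{-1}$ is from \cite{MM}, and the form of $K$, a mixed term plus a pure trace, is from \cite{EKM}. Small conformal perturbations of a cylinder are used for small data in \cite{Jauregui} and \cite[Theorem 3.13]{EKM}. Varying slowly along a long cylinder is a classical device of Gromov and Lawson \cite{GL}, applied to Bartnik data by Mantoulidis and Schoen \cite{MS}.

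The freedom in $\tau$ also makes it easy to remove the horizon.

\begin{introthm}[Theorem \ref{thm-cap}]\label{intro-cap}
Under the hypotheses of Theorem \ref{intro-main}, $\mathcal D$ has a DEC fill-in without horizon if and only if $\Sigma$ bounds a compact manifold.
\end{introthm}

For $n=3$ this is proved in \cite[Proposition 3.12]{EKM}, using further collar and gluing theorems. It is noted there that the argument extends to higher dimensions when $\gamma$ can be suitably deformed to a round metric, and the general case is left open.

Section \ref{sec-defns} fixes conventions, and Section \ref{sec-fillins} proves Theorem \ref{intro-main}. Section \ref{sec-further}, which is not needed for that proof, recovers the horizon areas obtained in \cite{EKM} for $P=0$ and proves Theorem \ref{intro-cap}.

\section{Setup and Definitions}\label{sec-defns}

We work in the smooth category, with $n\geq3$ and $\Sigma$ a closed connected manifold of dimension $n-1$.

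\subsection{Bartnik data and DEC fill-ins}

\textit{Bartnik data} $(\Sigma,\gamma,H,P,\omega)$ consist of a metric, two functions and a one-form on $\Sigma$. A hypersurface with unit normal $\nu$ in an initial data set \textit{induces} the data
\[
 \gamma=g|_{T\Sigma},\qquad H=\dive_\Sigma\nu,\qquad P=\tr_\Sigma K,\qquad \omega=K(\nu,\cdot)|_{T\Sigma}.
\]
It is a \textit{MOTS} if $H+P=0$ and a \textit{MITS} if $H-P=0$.

\begin{defn}[{\cite[Definition 2.1]{EKM}}]
Consider a compact connected initial data set $(\Omega,g,K)$ that obeys the DEC and has $\Sigma$ as a boundary component, inducing $\mathcal D$ for the outward normal. It is a \textit{DEC fill-in (without horizon)} of $\mathcal D$ if it has no other boundary. It is a \textit{DEC fill-in with horizon} if the remaining boundary, the \textit{horizon}, is non-empty and consists of MOTS or MITS for the normal pointing into $\Omega$.
\end{defn}

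\subsection{Standard identities}

We use the following textbook formulas (see \cite[1.159 and 9.106]{Besse}). If $N$ is a positive function on $\Sigma$, then
\begin{equation}\label{eq-warp}
 R_{N^2dt^2+\gamma}=R_\gamma-2N^{-1}\Delta_\gamma N.
\end{equation}
If $g=r^2\bar g$ and $\bar K$ is a trace-free symmetric $2$-tensor, then
\begin{align}
 r^2R_g&=R_{\bar g}-2\dive_{\bar g}V-\tfrac{n-2}{n-1}|V|_{\bar g}^2,\label{eq-confR}\\
 r\dive_g(r\bar K)&=\dive_{\bar g}\bar K+\bar K(V,\cdot),\label{eq-confdiv}
\end{align}
where $V=(n-1)\nabla^{\bar g}\log r$. Finally, if $K=K_0+\frac{q}{n-1}g$ with $K_0$ trace-free and $q$ a function, then directly from the definitions
\begin{equation}\label{eq-trace}
 2\mu=R_g-|K_0|_g^2+\tfrac{n}{n-1}q^2,\qquad J=\dive_gK_0-dq.
\end{equation}

\section{Construction of DEC fill-ins}\label{sec-fillins}

\subsection{The collar ansatz}

Fix Bartnik data $\mathcal D$ with $H>0$. Let $I$ be an interval with right endpoint $L\in I$, and let $\tau:I\to[0,1]$ be smooth with $\tau(L)=1$. Define $r:I\to(0,1]$ by
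\[
 r(t)=\exp\Big(-\frac1{n-1}\int_t^L\tau\Big).
\]
On $I\times\Sigma$, write $\sigma=H^{-1}dt$ and set
\begin{equation}\label{eq-ansatz}
\begin{aligned}
 \bar g&=\sigma\otimes\sigma+\gamma, &\qquad \bar K&=\sigma\otimes\omega+\omega\otimes\sigma,\\
 g&=r^2\bar g, & K&=r\bar K+\frac{\tau P}{n-1}\,g.
\end{aligned}
\end{equation}
The slices $\Sigma_t=\{t\}\times\Sigma$ have $\bar g$-unit normal $e=H\p_t$ and $g$-unit normal $\nu=e/r$.

\begin{prop}\label{prop-collar}
The slice $\Sigma_t$ is umbilic and induces the Bartnik data
\begin{equation}\label{eq-slices}
 (\Sigma,\ r^2\gamma,\ \tau H/r,\ \tau P,\ \omega).
\end{equation}
Moreover, the data $(g,K)$ satisfy
\begin{equation}\label{eq-key}
 2r^2\big(\mu-|J|_g\big)\geq\Psi-\Big(\frac{n-2}{n-1}\tau^2+2\tau'\Big)H^2-2r|\tau'|H|P|.
\end{equation}
\end{prop}

\begin{proof}
The second fundamental form of $\Sigma_t$ is $\frac{H}{2r}\p_t(r^2\gamma)=\frac{\tau H}{(n-1)r}\,r^2\gamma$. The last two entries of \eqref{eq-slices} are read off from \eqref{eq-ansatz}.

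For \eqref{eq-key}, begin on the cylinder $(\bar g,\bar K)$. The tensor $\bar K$ is trace-free with $|\bar K|_{\bar g}^2=2|\omega|_\gamma^2$, so $R_{\bar g}-|\bar K|_{\bar g}^2=S$ by \eqref{eq-warp}. Let $W$ be the vector field dual to $\omega$. The volume element is $H^{-1}dt\,dA_\gamma$, so $\dive_{\bar g}e=0$ and $\dive_{\bar g}W=\dive_\gamma\omega-W(\log H)$. The slices are totally geodesic for $\bar g$, so $\bar\nabla_We=0$ and $\bar\nabla_eW=[e,W]=-W(\log H)e$. Hence
\[
 (\dive_{\bar g}\bar K)^\sharp=(\dive_{\bar g}e)W+\bar\nabla_eW+(\dive_{\bar g}W)e+\bar\nabla_We=De.
\]

Now change conformally. Here $V=\tau He$, which gives $\dive_{\bar g}V=\tau'H^2$ and $\bar K(V,\cdot)=\tau H\omega$. Also $d(\tau P)=\tau\,dP+\tau'HP\sigma$. Thus \eqref{eq-confR}--\eqref{eq-trace}, with $K_0=r\bar K$ and $q=\tau P$, yield
\begin{align}
 2r^2\mu&=S-\Big(\frac{n-2}{n-1}\tau^2+2\tau'\Big)H^2+\frac n{n-1}(r\tau P)^2,\label{eq-mu}\\
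 rJ&=D\sigma+\tau(H\omega-r\,dP)-r\tau'HP\sigma.\label{eq-J}
\end{align}
Since $\tau,r\in[0,1]$ and $\sigma$ is a $\bar g$-unit covector orthogonal to $\omega$ and $dP$,
\[
 r^2|J|_g=|rJ|_{\bar g}\leq\Big[D^2+\big(H|\omega|_\gamma+|dP|_\gamma\big)^2\Big]^{\frac12}+r|\tau'|H|P|.
\]
Subtracting twice this from \eqref{eq-mu} and dropping the last term of \eqref{eq-mu} gives \eqref{eq-key}.
\end{proof}

\subsection{General Bartnik data}

\begin{thm}\label{thm-main}
Let $\mathcal D$ satisfy $H>0$ and \eqref{eq-hyp}, and let
\[
 L>\max_\Sigma\frac{2H(H+|P|)}{\Psi-\frac{n-2}{n-1}H^2}.
\]
Then \eqref{eq-explicit} makes $[0,L]\times\Sigma$ a DEC fill-in with horizon of $\mathcal D$, on which the DEC is strict. The horizon $\Sigma_0$ is totally geodesic, and is both a MOTS and a MITS.
\end{thm}

\begin{proof}
The data \eqref{eq-explicit} are \eqref{eq-ansatz} with $I=[0,L]$ and $\tau=t/L$. At $t=L$ we have $\tau=r=1$, so $\Sigma_L$ induces $\mathcal D$ by \eqref{eq-slices}. At $t=0$ we have $\tau=0$, so $\Sigma_0$ is umbilic with zero mean curvature and $\tr_{\Sigma_0}K=0$. It is therefore a totally geodesic MOTS and MITS. Finally, \eqref{eq-key} gives
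\[
 2r^2\big(\mu-|J|_g\big)\geq\Psi-\frac{n-2}{n-1}H^2-\frac2L\,H(H+|P|)>0.\qedhere
\]
\end{proof}

\begin{rem}
The proof needs slightly less than \eqref{eq-hyp}. The one-form $H\omega-r\,dP$ in \eqref{eq-J} is a convex combination of $H\omega$ and $H\omega-dP$. So in the definition of $\Psi$, and in all of our results, $H|\omega|_\gamma+|dP|_\gamma$ may be lowered to $\max\{H|\omega|_\gamma,\,|H\omega-dP|_\gamma\}$.
\end{rem}

\section{Two further applications of the collar}\label{sec-further}

\subsection{The size of the horizon}

The horizon in Theorem \ref{thm-main} is exponentially small in $L$. This is irrelevant for existence, but the mass estimates of \cite{EKM} call for large horizons. These are obtained by making the coefficient of $H^2$ in \eqref{eq-key} constant. The resulting metric is the Schwarzschild collar of \cite{MM,EKM} in a different coordinate, but the trace still needs no cut-off.

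\begin{prop}\label{prop-size}
Suppose that $H>0$ and that $\rho\in(0,1)$ satisfies
\[
 \frac{n-2}{n-1}H\big(H+\rho|P|\big)\leq(1-\rho^{n-2})\Psi\qquad\text{on }\Sigma.
\]
Then $\mathcal D$ has a DEC fill-in with horizon, whose horizon is an area outer-minimising, totally geodesic MOTS and MITS with induced metric $\rho^2\gamma$.
\end{prop}

\begin{proof}
Put $a=\frac{n-2}{n-1}$ and $k=(1-\rho^{n-2})^{-1/2}>1$. Take $\tau=k\tanh(akt/2)$ on $I=[0,L]$, where $L$ is determined by $\tau(L)=1$. Then $2\tau'=a(k^2-\tau^2)$, so $r^{n-2}(k^2-\tau^2)$ has zero derivative. Its value at $t=L$ is $k^2\rho^{n-2}$. Therefore $r(0)=\rho$ and $0<2r\tau'=ak^2\rho(\rho/r)^{n-3}\leq ak^2\rho$, and \eqref{eq-key} gives
\[
 2r^2\big(\mu-|J|_g\big)\geq\Psi-ak^2H\big(H+\rho|P|\big)\geq0.
\]
The boundary data follow from \eqref{eq-slices} as before. Since $\dive_g\nu=\tau H/r\geq0$, the divergence theorem shows that any hypersurface separating $\Sigma_L$ from $\Sigma_0$ has area at least $|\Sigma_0|_g$.
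\end{proof}

When $P=0$ and \eqref{eq-hyp} holds, we may take $\rho^{n-2}=\min_\Sigma\big(1-\frac{n-2}{n-1}H^2/\Psi\big)$. This recovers \cite[Theorem 3.7]{EKM}, which supplies the fill-ins for the inner mass bound and the positive mass theorem stated as Theorems 2 and 3 there.

\subsection{Fill-ins without horizon}

On a compact manifold, a large constant trace forces the DEC for any metric. This is well known; see, for example, \cite{Glockle}. By \eqref{eq-trace}, we can build up such a trace slowly along a cylinder on which the DEC is strict. The same mechanism underlies the initial data proof of the shielding theorem by Lee, Lesourd and Unger \cite{LLU}.

\begin{thm}\label{thm-cap}
Let $\mathcal D$ satisfy $H>0$ and \eqref{eq-hyp}, and let $X$ be any compact connected manifold with $\p X=\Sigma$. Then $\mathcal D$ has a DEC fill-in without horizon that is diffeomorphic to $X$.
\end{thm}

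\begin{proof}
Use \eqref{eq-ansatz} with $I=(-\infty,L]$, choosing $\tau$ so that $\tau=0$ for $t\leq0$ and $|\tau'|\leq2/L$. By \eqref{eq-key} and \eqref{eq-hyp}, we can fix $L$ so large that the strict DEC holds everywhere. On $\{t\leq0\}$ the data are independent of $t$, the tensor $K$ is trace-free, and $\mu-|J|_g\geq\eta$ for some constant $\eta>0$.

Identify a collar of $\p X$ in $X$ with $(-1,0]\times\Sigma$. Using a partition of unity, give $X$ a metric and a trace-free symmetric $2$-tensor that agree with $(g,K)$ near $\p X$. By compactness, there is a constant $c>0$ for which these data satisfy
\[
 \mu-|J|+\tfrac{n}{2(n-1)}c^2>0\qquad\text{on }X.
\]
For any $T>0$, translation invariance lets us attach $X$ to $[-T,L]\times\Sigma$ along $\Sigma_{-T}$. The result is a smooth initial data set $(\Omega,g,K)$ with $\Omega$ diffeomorphic to $X$.

Let $q$ be a smooth function on $\Omega$ that equals $c$ on $X$, vanishes on $\{t\geq0\}$, and on $[-T,0]\times\Sigma$ depends only on $t$, with $|q'|\leq2c/T$. On the last region $|dq|_g=H|q'|/r(0)$, which is less than $\eta$ once $T$ is large. Replace $K$ by $K+\frac q{n-1}g$. Nothing changes on $\{t\geq0\}$. Elsewhere $K$ was trace-free, so by \eqref{eq-trace} the replacement adds $\frac{n}{2(n-1)}q^2$ to $\mu$ and $-dq$ to $J$. The DEC thus holds on $X$ by the choice of $c$, and on $[-T,0]\times\Sigma$ by the choice of $T$.
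\end{proof}

Conversely, a fill-in without horizon is itself a compact manifold bounded by $\Sigma$, so Theorem \ref{intro-cap} follows.

\end{document}
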